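\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pt}{\mathcal P_\theta}

\title[Non-convergence from independent spins]{Non-convergence of Ising Glauber dynamics\\ from independent spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the Glauber dynamics of a translation-invariant Ising model has to converge in distribution when the initial spins are independent, and we show that it does not. For every $d\ge2$ and every temperature below the critical one, there are zero-field two-body interactions on $\Z^d$, arbitrarily close in $\ell^1$ to the nearest-neighbour ferromagnet, whose heat-bath dynamics converges from no Bernoulli measure, not even from the all-plus configuration. Monotonicity does not restore convergence: for every $p\in(1/2,1)$ we construct a reversible, attractive, spin-flip symmetric dynamics whose magnetisation, started from density $p$, keeps oscillating between zero and a value arbitrarily close to one. Both constructions use interactions of infinite range. The proofs combine Holley's free-energy theorem with Kac potentials that change the equilibrium but have almost no effect on the dynamics up to a prescribed time.
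\end{abstract}

\maketitle

\section{Introduction}

A summable symmetric function $J$ on $\Z^d\setminus\{0\}$ defines a zero-field Ising model, with the inverse temperature absorbed into $J$. In its heat-bath Glauber dynamics, the spin at $x$ flips at rate
\begin{equation}\label{eq:rates}
c(x,\sigma)\coloneqq\frac1{1+\exp\big(2\sigma_x\sum_{y\ne0}J(y)\sigma_{x+y}\big)}\,.
\end{equation}
The nearest-neighbour ferromagnet corresponds to $J_\beta(y)\coloneqq\beta\mathbf 1_{\{|y|=1\}}$. Holley~\cite{Hol71} proved, for interactions of finite range, that the law of the dynamics approaches the set of Gibbs measures from every translation-invariant start. When this set is not a single point, it remains to decide whether the law has a limit, and which one. Questions of this kind were raised by Liggett~\cite[Chapter~IV, Problem~7]{Lig05}.

The initial laws of main interest are the Bernoulli measures $\nu_p$, which describe a quench from infinite temperature. For $J_\beta$ with $d\ge2$ and $\beta>\beta_{\mathrm c}$, every density $p>1/2$ is expected to lead to the plus phase. Gheissari and Sly~\cite{GS26} proved this on $\Z^2$ for $p$ close to one, following work at zero temperature by Fontes, Schonmann and Sidoravicius~\cite{FSS02} and by Morris~\cite{Mor11}. In the opposite direction, K\"oppl and Steenbeck~\cite{KS26} showed that, on $\Z^2$ at low temperature, a Baire-generic translation-invariant initial law does not converge. Their initial laws carry patterns on arbitrarily large scales, and they point out that a convergence theorem needs an assumption such as independence. This suggests that non-convergence has to be built into the initial law, and that for independent spins convergence might follow from general principles: the decay of free energy, perhaps together with monotonicity and symmetry.

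We show that no such general theorem exists. Our main result, Theorem~\ref{thm:main}, provides a single two-body interaction, as close to $J_\beta$ as we like, whose dynamics fails to converge from \emph{every} finitely dependent translation-invariant initial law. Thus the convergence proved in~\cite{GS26} can be destroyed by an arbitrarily small summable perturbation. The dynamics also fails to converge from almost every individual initial configuration. This is chaotic time dependence in the sense of Newman and Stein~\cite{NS99}, which Fontes, Isopi and Newman~\cite{FIN99} established for a disordered system; our model has no disorder. The interaction has couplings of both signs, as it must, since an attractive dynamics converges from the all-plus configuration. Theorem~\ref{thm:attractive} treats the attractive case. It shows that monotonicity, reversibility, spin-flip symmetry and an arbitrarily strong independent bias together still do not imply convergence.

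We do not settle the conjecture for the nearest-neighbour model itself. Our interactions have infinite range, and we obtain no rate for their decay. Whether a model of finite range can fail to converge from a Bernoulli measure is left open.

In~\cite{KS26}, a pattern on a large scale is added to the initial law. We add a term to the interaction instead, and this term \emph{rewards} such a pattern. Since the pattern is absent at every finite time, the term stays dormant for as long as we wish, although it decides the eventual equilibrium. The terms are Kac potentials~\cite{LP66}, whose oscillating versions are known to favour periodic states~\cite{GP70}. Creating phases by small long-range perturbations goes back to Israel~\cite{Isr75}. Alternating between two competitors on ever finer energy scales is the mechanism behind chaotic temperature dependence~\cite{vER07,CH10,CR15}, and the use of block averages on a lacunary sequence of scales in Section~\ref{sec:attractive} is reminiscent of~\cite{BK93}.

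\subsection*{Organisation of the manuscript}
Section~\ref{sec:setting} fixes the notation and states the results. Section~\ref{sec:strategy} derives Theorem~\ref{thm:main} from three propositions about striped states, which are proved in Section~\ref{sec:proofs}. The attractive example is constructed in Section~\ref{sec:attractive}.

\section{Setting and main results}\label{sec:setting}

Let $\Omega\coloneqq\{\pm1\}^{\Z^d}$, with shifts $(\theta_x\sigma)_y\coloneqq\sigma_{x+y}$, and let $\Pt$ be the compact convex set of translation-invariant probability measures with the weak topology. We write $\mu(f)$ for expectations, $\nu_p$ for the product measure with $\nu_p(\sigma_0=+1)=p$, and $\delta_\pm$ for $\nu_1$ and $\nu_0$. For finite $\Lambda\subset\Z^d$ let $m_\Lambda\coloneqq|\Lambda|^{-1}\sum_{x\in\Lambda}\sigma_x$.

A \emph{field} is a continuous function $h\colon\Omega\to\mathbb R$ that does not depend on $\sigma_0$ and satisfies
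\[
\|h\|\coloneqq\sup_\sigma|h(\sigma)|+\sum_y\sup_\sigma|h(\sigma)-h(\sigma^y)|<\infty\,,
\]
where $\sigma^y$ is $\sigma$ flipped at $y$. In the associated dynamics, the spin at $x$ is resampled at rate one and becomes $+1$ with probability $q(h(\theta_x\sigma))$, where $q(u)\coloneqq\e^u/(\e^u+\e^{-u})$. The rates are bounded away from zero and define a Feller semigroup $S^h_t$ \cite[Chapter~I]{Lig05}. If $h$ is increasing, the dynamics is attractive. If $h$ is odd, it is spin-flip symmetric.

A local function $H$ defines a model of finite range with formal weight $\exp(\sum_xH\circ\theta_x)$. Its field is
\[
h_H(\sigma)\coloneqq\frac12\sum_x\big(H(\theta_x\sigma^+)-H(\theta_x\sigma^-)\big)\,,
\]
where $\sigma^\pm$ is $\sigma$ with the spin at the origin set to $\pm1$, and we write $S^H_t$ for its semigroup. We call a field \emph{reversible} if it is a $\|\cdot\|$-limit of fields of this form. The rates then satisfy detailed balance with respect to every weak limit of Gibbs measures of the approximating models.

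A \emph{pair interaction} is a function $J$ as in~\eqref{eq:rates} with $|J|\coloneqq\sum_y|J(y)|<\infty$. Its field $h_J\coloneqq\sum_yJ(y)\sigma_y$ satisfies $\|h_J\|\le3|J|$, and its semigroup is denoted by $S^J_t$. For $\beta>\beta_{\mathrm c}$, let $\mu^\pm$ be the plus and minus phases of $J_\beta$, and let $m_*\coloneqq\mu^+(\sigma_0)>0$.

A law $\nu\in\Pt$ is \emph{totally ergodic} if it is ergodic under every subgroup of $\Z^d$ of finite index. Every mixing law has this property.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\beta>\beta_{\mathrm c}$ and $\varepsilon>0$, and let $\mathcal K\subset\Pt$ be a countable union of compact sets of totally ergodic laws. There are a pair interaction $J$ with $|J-J_\beta|<\varepsilon$ and cubes $\Lambda,\Lambda'\subset\Z^d$ such that, for every $\nu\in\mathcal K$,
\[
\liminf_{t\to\infty}\nu S^J_t(m_\Lambda m_{\Lambda'})\le-\frac{m_*^2}2
\qquad\text{and}\qquad
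\limsup_{t\to\infty}\nu S^J_t(m_\Lambda m_{\Lambda'})\ge\frac{m_*^2}2\,.
\]
\end{theorem}

For each $k$, the $k$-dependent laws in $\Pt$ are mixing and form a compact set. We may therefore take for $\mathcal K$ the set of all finitely dependent laws.

\begin{corollary}\label{cor:product}
Let $d\ge2$ and $\beta>\beta_{\mathrm c}$. Arbitrarily close to $J_\beta$ there is a pair interaction $J$ such that the following holds for every finitely dependent $\nu\in\Pt$, in particular for $\nu_p$ with any $p\in[0,1]$. The law $\nu S^J_t$ does not converge as $t\to\infty$, and for $\nu$-almost every $\sigma$ the law $\delta_\sigma S^J_t$ does not converge either.
\end{corollary}

For the last assertion, note that the set of $\sigma$ for which $\delta_\sigma S^J_t$ converges is translation invariant, so it has $\nu$-measure zero or one. In the second case $\nu S^J_t$ would converge, by dominated convergence.

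\begin{theorem}\label{thm:attractive}
Let $p\in(1/2,1)$ and $\ell\in(2p-1,1)$. There is an increasing, odd, reversible field $h$ on $\Z$ such that
\[
\liminf_{t\to\infty}\nu_pS^h_t(\sigma_0)=0\qquad\text{and}\qquad\limsup_{t\to\infty}\nu_pS^h_t(\sigma_0)=\ell\,.
\]
\end{theorem}

By attractiveness, the plus phase $\lim_t\delta_+S^h_t$ of this model has magnetisation at least $\ell$, while the magnetisation started from any density in $[1/2,p]$ has lower limit zero. So none of these densities leads to the plus phase. Independent copies along parallel lines give an example on $\Z^d$ for every $d$. Unlike in Theorem~\ref{thm:main}, the interaction here involves many-body terms.

\section{Proof strategy and proof of the main result}\label{sec:strategy}

We let wide stripes in the directions $e_1$ and $e_2$ compete. Suppose that the two orientations have almost the same free energy. A tiny extra coupling then favours one of them, and the dynamics reaches it by some time $T$. A Kac potential of very long range restores the balance, with almost no effect before time $T$. We then favour the other orientation by a much smaller coupling, and so on.

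\subsection{Free energy and comparison of dynamics}
Let $s(\mu)$ be the specific entropy of $\mu\in\Pt$. For a local function $H$, the \emph{pressure} and the \emph{excess free energy} are
\[
P(H)\coloneqq\max_{\mu\in\Pt}\big(s(\mu)+\mu(H)\big)\qquad\text{and}\qquad\Delta_H(\mu)\coloneqq P(H)-s(\mu)-\mu(H)\ge0\,.
\]
Clearly $|\Delta_H-\Delta_{H'}|\le2\sup|H-H'|$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:var} The entropy $s$ is affine and upper semicontinuous, and $\Delta_H(\mu)=0$ if and only if $\mu$ is a translation-invariant Gibbs measure for $H$ \cite[Chapter~15]{Geo11}.
\item\label{F:holley} For $\nu\in\Pt$, every weak subsequential limit of $\nu S^H_t$ as $t\to\infty$ is a translation-invariant Gibbs measure for $H$; see \cite{Hol71} and \cite[Chapter~IV]{Lig05}.
\item\label{F:erg} If $\nu$ is totally ergodic, then so is $\nu S^H_t$. Indeed, by the graphical construction~\cite{Har72}, it is a factor of the product of $\nu$ with an i.i.d.\ field. The same holds if a deterministic, piecewise constant function of time is added to $h_H$.
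\end{enumerate}

To compare two dynamics $X$ and $Y$, we start them from the same configuration with law $\nu\in\Pt$. We update them at the same times, using the same uniform variable for both updates.

\begin{lemma}\label{lem:compare}
Let $h,h'$ be fields, and let $Y$ have field $h'$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ has field $h$, then
\[
\mathbb P\big(X_0(t)\ne Y_0(t)\big)\le\e^{\|h'\|t}\int_0^t\nu S^h_r\big(|h-h'|\big)\dd r\,.
\]
\item If $h'$ is increasing and $X$ has field $h+b(r)$ at time $r$, with $b$ deterministic and piecewise constant, then
\[
\mathbb P\big(X_0(t)>Y_0(t)\big)\le\e^{\|h'\|t}\int_0^t\mathbb E\big(h(X(r))+b(r)-h'(X(r))\big)_+\dd r\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(t)$ be the probability in~(a). Since $q$ is $1$-Lipschitz and the coupling is translation invariant,
\[
u'\le\mathbb E|h(X)-h'(Y)|\le\mathbb E|h(X)-h'(X)|+\|h'\|u\,,
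\]
and Gr\"onwall's inequality applies. Part~(b) follows in the same way with positive parts, because $h'(X)-h'(Y)\le h'(X)-h'(X\wedge Y)$ and $X$ differs from $X\wedge Y$ only where $X>Y$.
\end{proof}

\subsection{Striped states}\label{sec:stripes}
Throughout Sections~\ref{sec:strategy} and~\ref{sec:proofs} we fix $d\ge2$ and $\beta>\beta_{\mathrm c}$, and we put $C\coloneqq m_*^{-2}\ge1$. The nearest-neighbour model is given by $H_\beta\coloneqq\beta\sum_{j=1}^d\sigma_0\sigma_{e_j}$. For $R\in\mathbb N$ let
\[
\Lambda\coloneqq\{0,\dots,R-1\}^d,\qquad z\coloneqq m_\Lambda/m_*\,,\qquad u\coloneqq\max\{-1,\min\{z,1\}\}\,,
\]
and set $\delta\coloneqq1/2000$. We choose $R$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:tame}
\Delta_{H_\beta}(\mu)\le\gamma\quad\Longrightarrow\quad\mu\big(|z-u|^2\big)\le\delta^2\,.
\end{equation}
To see that this is possible, write $|z-u|^2=(z-1)_+^2+(-z-1)_+^2$. Every Gibbs measure of $H_\beta$ lies stochastically between the ergodic measures $\mu^-$ and $\mu^+$. For large $R$, all Gibbs measures therefore satisfy $\mu(|z-u|^2)<\delta^2$. The lower semicontinuous function $\Delta_{H_\beta}$ is then positive on the compact set $\{\mu\colon\mu(|z-u|^2)\ge\delta^2\}$, and hence bounded away from zero there.

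Let $N\ge100R$ be an integer, the width of the stripes. The observable that will oscillate is
\[
g\coloneqq z\cdot(z\circ\theta_{Ne_1})=C\,m_\Lambda m_{\Lambda'}\,,\qquad\Lambda'\coloneqq\Lambda+Ne_1\,.
\]
For $i\in\{1,2\}$, let $\Gamma_i\coloneqq\{x\in\Z^d\colon x_i\in N\Z\}$, with the character $\chi_i(x)\coloneqq(-1)^{x_i/N}$. Let $\Gamma_{i,n}$ consist of the $n^d$ points $x\in\Gamma_i$ with $0\le x_i<nN$ and $0\le x_j<n$ for $j\ne i$. In this section and the next, $n$ runs through the powers of two. Put
\[
\Pi_{i,n}v\coloneqq n^{-d}\sum_{x\in\Gamma_{i,n}}\chi_i(x)\,v\circ\theta_x\,.
\]
For $\mu\in\Pt$, the mean ergodic theorem shows that $\Pi_{i,n}v$ converges in $L^2(\mu)$ to $\Pi_iv$, where $\Pi_i$ is the orthogonal projection onto
\[
\{f\in L^2(\mu)\colon f\circ\theta_x=\chi_i(x)f\text{ for all }x\in\Gamma_i\}\,.
\]
We measure the long-range order of stripes in direction $i$ by
\[
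B_i(\mu)\coloneqq\mu\big((\Pi_iz)^2\big)=\lim_{n\to\infty}\mu(A_{i,n}^2)\,,\qquad\text{where }A_{i,n}\coloneqq\Pi_{i,n}z\,.
\]
Since $A_{i,2n}$ is an average of translates of $\pm A_{i,n}$, the limit is decreasing. Hence $B_i$ is affine and upper semicontinuous on $\Pt$. We write $B(\mu)\coloneqq\min\{B_1(\mu),B_2(\mu)\}$.

An even mixture of the two orientations has $B$ close to $1/2$. The first proposition says that, if such a state has small excess free energy, then a tiny coupling can select either orientation.

\begin{proposition}[Selection]\label{prop:select}
Let $I$ be a local function and $b>0$. Suppose that some $\mu\in\Pt$ satisfies
\[
B(\mu)\ge0.49\,,\qquad\Delta_I(\mu)\le b/100\,,\qquad\Delta_{H_\beta}(\mu)\le\gamma\,.
\]
Then, for either sign, every translation-invariant Gibbs measure $\pi$ of $I\pm bg$ satisfies $\pm\pi(g)\ge0.75$.
\end{proposition}

The next two propositions show that Kac potentials can restore the balance, and that they are dormant up to any fixed time.

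\begin{proposition}[Rebalancing]\label{prop:balance}
Let $H$ be a local function, $\mu\in\Pt$ and $a>0$. There are $\lambda\in[0,1]$ and $\mu^*\in\Pt$ such that, with $W_n\coloneqq\lambda A_{1,n}^2+(1-\lambda)A_{2,n}^2$,
\[
B(\mu^*)\ge B(\mu)-\Delta_H(\mu)/a\qquad\text{and}\qquad\lim_{n\to\infty}\Delta_{H+aW_n}(\mu^*)=0\,.
\]
\end{proposition}

\begin{proposition}[Dormancy]\label{prop:dormant}
Let $H$ be a local function, $T>0$, and let $\mathcal K_0$ be a compact set of totally ergodic laws. For $i\in\{1,2\}$,
\[
\lim_{n\to\infty}\ \sup_{\nu\in\mathcal K_0,\ t\le T}\nu S^H_t\big(|h_{A_{i,n}^2}|\big)=0\,.
\]
\end{proposition}

\subsection{The inductive construction}
A quadratic form $H=\sum_{x,y}c_{xy}\sigma_x\sigma_y$ with $\|H\|_1\coloneqq\sum|c_{xy}|$ has the field of a pair interaction $J$ with $|J|\le2\|H\|_1$. The functions $g$ and $A_{i,n}^2$ are quadratic forms with $\|\cdot\|_1\le C$, for all $N$ and $n$.

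\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\varepsilon\le\gamma$ and that $\mathcal K$ is the union of compact sets $\mathcal K_1\subset\mathcal K_2\subset\cdots$. Put $L\coloneqq3(2d\beta+1)$. We construct numbers $a_k>0$ with $2Ca_k\le2^{-k}\varepsilon/4$, quadratic forms $I_k$ and laws $\mu_k\in\Pt$ such that, with $b_k\coloneqq2^{-k}a_k/(600C)$,
\begin{equation}\label{eq:induction}
\Delta_{I_k}(\mu_k)\le\frac{b_k}{100}\,,\qquad B(\mu_k)\ge0.49+\frac{2^{1-k}}{200}\,,\qquad\|I_{k+1}-I_k\|_1\le2Ca_k\,.
\end{equation}

\emph{Step 1: The start.} Choose $a_1$, and then $N\ge100R$ with $2\beta/N\le b_1/100$. Let $I_1\coloneqq H_\beta$. To define $\mu^{(i)}\in\Pt$, take a sample from $\mu^+$ and multiply the spin at each $x$ by $(-1)^{\lfloor(x_i+j)/N\rfloor}$, where $j$ is uniform on $\{0,\dots,2N-1\}$. This preserves the specific entropy and changes the sign of one in $N$ of the bonds in direction $i$. Hence $\Delta_{H_\beta}(\mu^{(i)})\le2\beta/N$.

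For all but a fraction $R/N$ of the values of $j$, the cube $\Lambda$ lies within one stripe. The conditional mean of $A_{i,n}$ given such a $j$ is $\pm1$, so $B_i(\mu^{(i)})\ge0.99$. Thus $\mu_1\coloneqq(\mu^{(1)}+\mu^{(2)})/2$ satisfies the first two conditions in~\eqref{eq:induction}.

\emph{Step 2: Selecting an orientation.} Suppose that $a_k$, $I_k$ and $\mu_k$ have been chosen. Since $\|I_k-H_\beta\|_1\le\varepsilon/4$, we have $\Delta_{H_\beta}(\mu_k)\le\varepsilon/2+b_k/100\le\gamma$. Let
\[
H_k\coloneqq I_k+(-1)^kb_kg\,.
\]
By Proposition~\ref{prop:select} and~\ref{F:holley}, for every $\nu\in\Pt$ there is a time $t\ge k$ with
\begin{equation}\label{eq:visit}
(-1)^k\,\nu S^{H_k}_t(g)>0.7\,.
\end{equation}
For fixed $t$, this condition is open in $\nu$. By compactness of $\Pt$, there is $T_k$ such that $t$ can always be found in $[k,T_k]$. Set
\[
r_k\coloneqq\e^{-LT_k}/(40\,CT_k)\,.
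\]
Now choose $a_{k+1}>0$ with $2Ca_{k+1}\le2^{-k-1}\varepsilon/4$ and $4Ca_{k+1}\le2^{-k-1}\min_{j\le k}r_j$.

\emph{Step 3: Restoring the balance.} We have $\Delta_{H_k}(\mu_k)\le b_k/100+2Cb_k\le3Cb_k$. Apply Proposition~\ref{prop:balance} to $H_k$, $\mu_k$ and $a_k$, and call the resulting law $\mu_{k+1}$. Then
\[
B(\mu_{k+1})\ge B(\mu_k)-3Cb_k/a_k=B(\mu_k)-2^{-k}/200\,.
\]
Let $I_{k+1}\coloneqq H_k+a_kW_n$, where $n$ is so large that $\Delta_{I_{k+1}}(\mu_{k+1})\le b_{k+1}/100$ and
\begin{equation}\label{eq:dormant}
\nu S^{H_k}_t\big(|h_{a_kW_n}|\big)\le r_k\qquad\text{for all }\nu\in\mathcal K_k\text{ and }t\le T_k\,.
\end{equation}
The second requirement can be met by Proposition~\ref{prop:dormant}. This completes the induction.

\emph{Step 4: The limit.} The pair interactions of the forms $I_k$ converge in $\ell^1$ to a pair interaction $J$ with $|J-J_\beta|\le\varepsilon/2$, and $\|h_J\|\le L$. For each $k$,
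\[
h_J-h_{H_k}=h_{I_{k+1}-H_k}+\sum_{j>k}h_{I_{j+1}-I_j}\,.
\]
The first term is controlled by~\eqref{eq:dormant}, and the sum is bounded in absolute value by $\sum_{j>k}4Ca_j\le r_k$. Since $g$ is $C$ times an average of products of two spins, Lemma~\ref{lem:compare}(a) gives
\[
\big|\nu S^J_t(g)-\nu S^{H_k}_t(g)\big|\le4C\,\e^{LT_k}\,T_k\cdot2r_k=0.2\qquad\text{for }\nu\in\mathcal K_k\text{ and }t\le T_k\,.
\]
By~\eqref{eq:visit}, for every $\nu\in\mathcal K$ and every large $k$ there is thus a time $t\ge k$ with $(-1)^k\nu S^J_t(g)>1/2$.
\end{proof}

\section{Proofs of the estimates for striped states}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:select}}
The point is that a configuration cannot carry strong stripes in both directions at once. A state with $B$ close to $1/2$ is therefore close to a mixture of the two orientations.

Let $f_i\coloneqq\Pi_iu$ in $L^2(\mu)$, so that $|f_i|\le1$. Let $w_i$ be the conditional expectation of $f_i^2$ given the translation-invariant events. Since $\Pi_i$ is a contraction, \eqref{eq:tame} gives
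\begin{equation}\label{eq:mass}
\mu(w_i)=\mu(f_i^2)\ge(0.7-\delta)^2\ge0.489\,.
\end{equation}

\emph{Step 1: The orientations exclude each other.} The shift $\theta_{Ne_1}$ changes the sign of $f_1$ and fixes $f_2$. For every bounded translation-invariant $w\ge0$ we therefore have $\mu(wf_1f_2)=0$. We also have $\mu(wuf_i)=\mu(wf_i^2)$, because $wf_i$ lies in the range of $\Pi_i$. Consequently
\[
0\le\mu\big(w(u-f_1-f_2)^2\big)\le\mu\big(w(1-f_1^2-f_2^2)\big)\,,
\]
which shows that $w_1+w_2\le1$ almost surely.

Let $Q\coloneqq\mu(f_1^2+f_2^2)\ge0.978$. The same shift shows that $|f_1+f_2|$ and $|f_1-f_2|$ have the same mean, so
\[
Q=\mu\big(u(f_1+f_2)\big)\le\mu\big(|f_1+f_2|\big)=\mu\big(\max\{|f_1|,|f_2|\}\big)\,.
\]
For $x,y\in[0,1]$ we have $2\max\{x,y\}\le1+\max\{x,y\}^2\le1+x^2+y^2-x^2y^2$. It follows that $\mu(f_1^2f_2^2)\le1-Q$.

The function $f_1^2$ is invariant under $\Gamma_1$, so $w_1=N^{-1}\sum_{j=0}^{N-1}f_1^2\circ\theta_{je_1}$. As $f_2$ is invariant under $\theta_{e_1}$, we obtain $\mu(f_1^2f_2^2)=\mu(w_1f_2^2)=\mu(w_1w_2)$. Hence, for $i\in\{1,2\}$,
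\begin{equation}\label{eq:exclusion}
\mu\big(w_i(1-w_i)\big)\le\mu(w_1w_2)+\mu(1-w_1-w_2)\le2(1-Q)\le0.044\,.
\end{equation}

\emph{Step 2: Separating the orientations.} Let $\rho_i\in\Pt$ have density $w_i/\mu(w_i)\le3$ with respect to $\mu$. Then $\mu$ is a convex combination in $\Pt$ that gives weight $1/3$ to $\rho_i$. Since $\Delta_I$ is affine and non-negative, $\Delta_I(\rho_i)\le0.03\,b$.

The averages $\Pi_{i,n}u$ also converge to $f_i$ in $L^2(\rho_i)$, and by~\eqref{eq:mass} and~\eqref{eq:exclusion},
\[
\rho_i(f_i^2)=\mu(w_i^2)/\mu(w_i)\ge1-0.044/0.489\ge0.91\,.
\]
In $L^2(\rho_i)$, the unitary map induced by $\theta_{Ne_1}$ acts as $(-1)^i$ on the range of $\Pi_i$ and preserves its orthogonal complement. The component of $u$ in this complement has squared norm at most $0.09$. Therefore
\[
(-1)^i\rho_i\big(u\cdot(u\circ\theta_{Ne_1})\big)\ge0.91-0.09=0.82\,.
\]
By~\eqref{eq:tame}, $\rho_i(|z-u|^2)\le3\delta^2$, so replacing $u$ by $z$ changes the left-hand side by less than $0.01$. Thus $(-1)^i\rho_i(g)\ge0.81$.

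\emph{Step 3: Conclusion.} Let $\pi$ be a translation-invariant Gibbs measure of $I+(-1)^ibg$. By~\ref{F:var}, comparison of $\pi$ with $\rho_i$ gives
\[
(-1)^ib\,\pi(g)-\Delta_I(\pi)\ge(-1)^ib\,\rho_i(g)-\Delta_I(\rho_i)\ge0.78\,b\,.
\]
Since $\Delta_I(\pi)\ge0$, the claim follows.\qed

\subsection{Proof of Proposition~\ref{prop:balance}}
For $\rho\in\Pt$ and $\lambda\in[0,1]$ let
\[
F(\rho,\lambda)\coloneqq a\big(\lambda B_1(\rho)+(1-\lambda)B_2(\rho)\big)-\Delta_H(\rho)\,.
\]
This function is affine and upper semicontinuous in $\rho$, and affine in $\lambda$. By the minimax theorem~\cite{Sio58},
\[
V\coloneqq\min_\lambda\max_\rho F(\rho,\lambda)=\max_\rho\big(aB(\rho)-\Delta_H(\rho)\big)\,.
\]
Let $\lambda$ attain the minimum, and let $\mu^*$ attain the last maximum. Then $aB(\mu^*)\ge V\ge aB(\mu)-\Delta_H(\mu)$, which is the first claim.

The upper semicontinuous functions $F_n(\rho)\coloneqq a\rho(W_n)-\Delta_H(\rho)$ decrease to $F(\cdot,\lambda)$ on the compact set $\Pt$. Their maxima therefore decrease to $V$. Moreover, $F_n(\mu^*)\ge F(\mu^*,\lambda)\ge V$. Hence
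\[
\Delta_{H+aW_n}(\mu^*)=\max_\rho F_n(\rho)-F_n(\mu^*)\longrightarrow0\,.\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:dormant}}
Write $A_{i,n}=\sum_x\alpha_x\sigma_x$. Then $\sum_x|\alpha_x|\le1/m_*$ and $\sum_x\alpha_x^2\le Cn^{-d}$. A direct computation gives
\[
h_{A_{i,n}^2}=2\sum_x\alpha_x\,A_{i,n}\circ\theta_{-x}-2\sigma_0\sum_x\alpha_x^2\,,
\]
so that $\rho(|h_{A_{i,n}^2}|)\le2m_*^{-1}\rho(A_{i,n}^2)^{1/2}+2Cn^{-d}$ for every $\rho\in\Pt$.

The set $\{\nu S^H_t\colon\nu\in\mathcal K_0,\ t\le T\}$ is compact by the Feller property, and its elements are totally ergodic by~\ref{F:erg}. Under such a law, $\Pi_iz$ is invariant under the finite-index subgroup $\ker\chi_i$ and hence constant. As it changes sign under $\theta_{Ne_i}$, it vanishes. Thus $\rho(A_{i,n}^2)$ decreases to zero on this compact set, and the convergence is uniform by Dini's theorem.\qed

\section{The attractive example}\label{sec:attractive}

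We now take $d=1$. A model of finite range forgets its initial bias, which produces the low points of the magnetisation. To produce the high points, we add a dormant term that eventually orders long blocks, and a weak ferromagnetic term that amplifies the remaining bias once these blocks have formed. The magnetisation must not overshoot, since it would then activate the dormant terms of later stages. We prevent this by a continuity argument.

\subsection{Admissible models}
Fix $p$ and $\ell$ as in Theorem~\ref{thm:attractive}, and fix $c\in(\ell,1)$. Let $m_n\coloneqq m_{\{0,\dots,n-1\}}$ for $n\in\mathbb N$, and
\[
\varphi(x)\coloneqq\tfrac12(|x|-c)_+^2\,,\qquad\psi(x)\coloneqq\tfrac12x^2\,.
\]
Each $\phi\in\{\varphi,\psi\}$ is even and convex, and $\phi'$ is $1$-Lipschitz. The field $h_{\phi(m_n)}(\sigma)$ is the average, over the $n$ blocks of length $n$ that contain the origin, of the mean of $\phi'$ between the block magnetisations of $\sigma^-$ and $\sigma^+$. Hence it is odd and increasing, it is bounded by $1$, and $\|h_{\phi(m_n)}\|\le3$. By the ergodic theorem,
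\begin{equation}\label{eq:meanfield}
\lim_{n\to\infty}\rho\big(|h_{\phi(m_n)}-\phi'(\rho(\sigma_0))|\big)=0\qquad\text{for every ergodic }\rho\in\Pt\,.
\end{equation}

We call $H$ \emph{admissible} if it is a finite linear combination of functions $\varphi(m_n)$ and $\psi(m_n)$ with non-negative coefficients, and $P(H)\le2$. Since $P(H)\ge\delta_+(H)$ and $\psi(1)\ge\varphi(1)$, the coefficients then sum to at most $\Theta\coloneqq2/\varphi(1)$. In particular, $\|h_H\|\le L\coloneqq3\Theta$.

A bounded interaction of finite range on $\Z$ has a unique Gibbs measure~\cite[Chapter~8]{Geo11}, and an attractive stochastic Ising model with a unique Gibbs measure converges to it from every initial law~\cite[Chapter~IV]{Lig05}. For admissible $H$, attractiveness and symmetry therefore give
\begin{equation}\label{eq:washout}
0\le M^H(t)\coloneqq\nu_pS^H_t(\sigma_0)\le\delta_+S^H_t(\sigma_0)\,,\qquad\delta_+S^H_t(\sigma_0)\downarrow0\quad\text{as }t\to\infty\,.
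\end{equation}
Let $M^*(H)\coloneqq\max_{t\ge0}M^H(t)$.

\begin{proposition}\label{prop:step}
Let $H$ be admissible, let $M^*(H)<\lambda<c$, and let $T,\eta>0$ with $P(H)+2\eta\le2$. There is an admissible $H'$, obtained by adding terms with non-negative coefficients to $H$, such that
\[
P(H')\le P(H)+2\eta\,,\qquad M^*(H')=\lambda\,,\qquad\sup_{t\le T}|M^{H'}(t)-M^H(t)|\le\eta\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:attractive}]
Choose $2p-1=\ell_1<\ell_2<\cdots$ with $\ell_k\to\ell$. Let $H_1\coloneqq0$, so that $P(H_1)=\log2$ and $M^*(H_1)=\ell_1$, and let $T_0\coloneqq0$. Suppose that $M^{H_k}$ attains its maximum $\ell_k$ at time $t_k$. By~\eqref{eq:washout} there is $T_k>\max\{t_k,T_{k-1},k\}$ with $M^{H_k}(T_k)\le2^{-k}$. Let $H_{k+1}$ be given by Proposition~\ref{prop:step} with $\lambda=\ell_{k+1}$, $T=T_k$ and some $\eta_k<\min\{2^{-k-1},\ell_{k+1}-\ell_k\}$. The condition on the pressure holds at every step, because $\log2+\sum_k2\eta_k<2$. Moreover, $t_{k+1}>T_k$, since $M^{H_{k+1}}<\ell_{k+1}$ on $[0,T_k]$.

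The sum of all coefficients stays below $\Theta$. Hence $h_{H_k}$ converges in $\|\cdot\|$ to an increasing, odd, reversible field $h$. By Lemma~\ref{lem:compare}(a), $M(t)\coloneqq\nu_pS^h_t(\sigma_0)$ is the limit of $M^{H_k}(t)$ as $k\to\infty$. It follows that $0\le M\le\ell$ and that $|M-M^{H_k}|\le2^{-k}$ on $[0,T_k]$. Thus $M(T_k)\to0$ and $M(t_k)\to\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
Fix $\lambda<\lambda_1<\lambda_2<c$, and fix $\varepsilon\in(0,\eta]$ with $4\varepsilon T\e^{LT}\le\eta$. For each $n$, continuity of the pressure provides $\alpha_n>0$ such that
\[
\tilde H\coloneqq H+\alpha_n\varphi(m_n)\qquad\text{satisfies}\qquad P(\tilde H)=P(H)+\eta\,.
\]
We will find $H'$ among the functions
\[
H_s\coloneqq H+s\big(\alpha_n\varphi(m_n)+\varepsilon\psi(m_{n'})\big)\,,\qquad s\in[0,1]\,,
\]
choosing first $n$ and then $n'$ large. All of them satisfy $P(H_s)\le P(H)+2\eta$, so they are admissible and $\alpha_n\le\Theta$.

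\emph{Step 1: Dormancy.} By Lemma~\ref{lem:compare}(a),
\[
\sup_{t\le T}|M^{H_s}(t)-M^H(t)|\le2\e^{LT}\Big(\Theta\int_0^T\nu_pS^H_r\big(|h_{\varphi(m_n)}|\big)\dd r+\varepsilon T\Big)\,.
\]
The law $\nu_pS^H_r$ is ergodic, and $\varphi'$ vanishes at its magnetisation because $M^*(H)<c$. By~\eqref{eq:meanfield} and dominated convergence, the right-hand side is at most $\eta$ for all large $n$, whatever $s$ and $n'$ are.

\emph{Step 2: The equilibrium response is large.} Let $\mu$ be the Gibbs measure of $\tilde H$; it is spin-flip symmetric. By~\ref{F:var}, $P(\tilde H)\le P(H)+\alpha_n\mu(\varphi(m_n))$. Hence
\[
\eta\le\Theta\,\varphi(1)\,\mu(|m_n|>c)=2\mu(|m_n|>c)\,.
\]
For $b>0$, let $\mu^b$ have density proportional to $\e^{bnm_n}$ with respect to $\mu$, and write $v\coloneqq bn$. Convexity of $v\mapsto\log\mu(\e^{vm_n})$ and symmetry give
\[
\mu^b(m_n)\ge\frac1v\log\mu\big(\cosh(vm_n)\big)\ge\frac1v\log\Big(1+\frac\eta2\big(\cosh(cv)-1\big)\Big)\,.
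\]
The last expression is positive and continuous in $v$. It is asymptotic to $\eta c^2v/4$ as $v\to0$, and it tends to $c$ as $v\to\infty$. It is therefore at least $\min\{\kappa v,\lambda_2\}$ for some $\kappa>0$ that does not depend on $n$. We now fix $n\ge3/(\kappa\varepsilon)$ large enough for Step~1, and obtain
\begin{equation}\label{eq:static}
\mu^b(m_n)\ge\min\{3b/\varepsilon,\lambda_2\}\qquad\text{for all }b>0\,.
\end{equation}

\emph{Step 3: The dynamical response is large.} For $b\in[0,\varepsilon]$, let $U^b_t$ be the semigroup of $\tilde H$ with an extra field $b$ at the sites $0,\dots,n-1$. It is attractive, and its unique Gibbs measure $\mu^b$ is stationary. Let $\rho_t\coloneqq\nu_{1/2}U^0_t$. Since $\rho_t$ and $\mu$ are symmetric, both give mean zero to $U^0_\tau m_n$, and therefore
\begin{equation}\label{eq:response}
\rho_t(U^b_\tau m_n)=\mu^b(m_n)+(\mu-\mu^b)(U^b_\tau m_n)+(\rho_t-\mu)(U^b_\tau m_n-U^0_\tau m_n)\,.
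\end{equation}
We show that each of the last two terms is at most $(\lambda_2-\lambda_1)b/(2\varepsilon)$ in absolute value, for all $b\in(0,\varepsilon]$, if first $\tau$ and then $t$ is large.

The total variation distance between $\mu$ and $\mu^b$ is $O(b)$. By attractiveness, the oscillation of $U^b_\tau m_n$ equals $(\delta_+-\delta_-)(U^b_\tau m_n)$. This quantity is continuous in $b$ and decreases to zero as $\tau\to\infty$, uniformly in $b$ by Dini's theorem. This handles the second term and fixes $\tau$.

The generators of $U^b$ and $U^0$ differ by $bD_b$, where
\[
D_bf(\sigma)\coloneqq\sum_{x=0}^{n-1}\frac{q(h_{\tilde H}(\theta_x\sigma)+b)-q(h_{\tilde H}(\theta_x\sigma))}b\,\big(f(\sigma^{x,+})-f(\sigma^{x,-})\big)
\]
and $\sigma^{x,\pm}$ is $\sigma$ with the spin at $x$ set to $\pm1$. The bounded operator $D_b$ extends norm-continuously to $b\in[0,\varepsilon]$. By Duhamel's formula, the functions
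\[
b^{-1}(U^b_\tau m_n-U^0_\tau m_n)=\int_0^\tau U^b_rD_bU^0_{\tau-r}m_n\dd r
\]
lie in a compact subset of $C(\Omega)$. Since $\rho_t$ converges weakly to $\mu$, the third term in~\eqref{eq:response} obeys the required bound for all $t$ beyond some $t_0$.

Adding the field $b$ at all other sites only increases the process and makes it translation invariant. Together with~\eqref{eq:static}, this yields
\begin{equation}\label{eq:gain}
\rho_tS^{h_{\tilde H}+b}_\tau(\sigma_0)\ge\min\{2b/\varepsilon,\lambda_1\}\qquad\text{for all }t\ge t_0\text{ and }b\in(0,\varepsilon]\,.
\end{equation}

\emph{Step 4: Amplification.} Choose $K\ge1$ with $2^{-K}\lambda_1\le(2p-1)\e^{-t_0-\tau}$. Define $b(t)\coloneqq0$ for $t<t_0$, and
\[
b(t)\coloneqq2^{j-K}\lambda_1\varepsilon\qquad\text{for }t\in[t_0+j\tau,\,t_0+(j+1)\tau)\,,\quad0\le j\le K\,.
\]
Let $X$ start from $\nu_p$ and have field $h_{\tilde H}+b(t)$ at time $t$. We claim that
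\begin{equation}\label{eq:subsolution}
\mathbb EX_0(t)\ge b(t)/\varepsilon\qquad\text{for all }t\le t^*\coloneqq t_0+K\tau\,.
\end{equation}

Couple $X$ monotonically with the symmetric process of law $\rho_t$. They differ initially at the origin with probability $p-1/2$, and this difference persists until the first update there. Hence $\mathbb EX_0(t)\ge(2p-1)\e^{-t}$, which proves~\eqref{eq:subsolution} for $t<t_0+\tau$. For later $t$, the law of $X(t-\tau)$ dominates $\rho_{t-\tau}$, and the extra field is at least $b(t)/2$ throughout $[t-\tau,t]$. As $b(t)/\varepsilon\le\lambda_1$, the claim follows from~\eqref{eq:gain}. In particular, $\mathbb EX_0(t^*)\ge\lambda_1$.

Now let $Y$ be the dynamics of $\tilde H+\varepsilon\psi(m_{n'})$, which is $H_s$ for $s=1$, started from $X(0)$. By Lemma~\ref{lem:compare}(b),
\[
\mathbb P\big(X_0(t^*)>Y_0(t^*)\big)\le\e^{Lt^*}\int_0^{t^*}\mathbb E\big(b(r)-\varepsilon h_{\psi(m_{n'})}(X(r))\big)_+\dd r\,.
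\]
By~\ref{F:erg} and~\eqref{eq:meanfield}, the integrand converges to $(b(r)-\varepsilon\mathbb EX_0(r))_+$ as $n'\to\infty$, and this limit vanishes by~\eqref{eq:subsolution}. We fix $n'$ so large that $\mathbb EY_0(t^*)>\lambda$.

\emph{Step 5: Tuning.} By Lemma~\ref{lem:compare}(a), $M^{H_s}(t)$ is continuous in $s$, uniformly for $t$ in bounded intervals, and so is $\delta_+S^{H_s}_t(\sigma_0)$. By~\eqref{eq:washout} and Dini's theorem, $M^{H_s}(t)\to0$ as $t\to\infty$, uniformly in $s\in[0,1]$. Hence $s\mapsto M^*(H_s)$ is continuous. It is smaller than $\lambda$ at $s=0$ by assumption, and larger than $\lambda$ at $s=1$ by Step~4. We take $H'\coloneqq H_s$ for a value of $s$ at which it equals $\lambda$.\qed

\end{document}
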